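# A noncommutative Weierstrass inequality and the sharp rate of random-permutation coordinate descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Yun conjectured a bound implying that coordinate descent with a fresh random permutation in each epoch (RPCD) is at least as fast as coordinate descent with independent sampling (RCD) on every positive definite quadratic. Let $\sigma$ be the least eigenvalue of the normalized Hessian. We prove their conjecture for all $\sigma\le 1/20$, in every dimension and also for block updates. For every $\sigma$, we determine the worst-case relaxation time of RPCD to within one epoch. The main tool is a new operator inequality: if $0\preceq H_i\preceq I$, the average of $\prod_i(I-H_i)$ over all orderings is at most $(I+\sum_iH_i)^{-1}$. Its proof develops the matrix-unit method of Albar, Junge and Zhao.

## 1. The problem and the results

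All spaces are real and finite-dimensional. Let $f(x)=\frac12x^TAx$, where $A\succ0$ is $d\times d$, and split the coordinates into $n\ge2$ blocks. After a block-diagonal change of variables, the diagonal blocks of $A$ are identities. Put $\sigma=\lambda_{\min}(A)$. We exclude $A=I$, so $0<\sigma<1$. Ordinary coordinate descent is the case $d=n$.

An epoch of RPCD minimizes $f$ exactly over each block once, in a uniformly random order $\pi$. Let $V_i$ be the $i$th block column of $A^{1/2}$, and let $H_i=V_iV_i^T$. The $H_i$ are orthogonal projections with sum $A$. An epoch multiplies $A^{1/2}x$ by
$$T_\pi=(I-H_{\pi(n)})\cdots(I-H_{\pi(1)}).$$

Define $\Phi(Y)=\mathbb E\,T_\pi YT_\pi^T$ on symmetric matrices, with the trace inner product. Reversing $\pi$ transposes $T_\pi$, so $\mathbb ET_\pi$ and $\Phi$ are self-adjoint. The spectral radius $\rho(A)$ of $\Phi$ is the asymptotic mean-square contraction per epoch. After $k$ epochs,
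$$\mathbb Ef(x_k)\le\sqrt d\,\rho(A)^kf(x_0).$$

**Conjecture (Kim–Lee–Yun [2, Section 4]).** For $d=n$ and every such $A$,
$$\rho(A)\le\max\{(1-1/n)^n,\ (1-\sigma/n)^{2n}\}.$$

They show that the right side is a lower bound for the asymptotic mean-square contraction of $n$ steps of RCD, for every $A$ and almost every starting point [2, Theorem 3.1].

### Previous results

* Lee and Wright [3] obtained a rate of about $1-2\sigma$ for $A=\sigma I+(1-\sigma)\mathbf 1\mathbf 1^T$. Kim, Lee and Yun proved the conjecture for this family, allowing sign changes and an identity summand.
* For general $A$, Sun, Luo and Ye [4] showed that the spectrum of $\mathbb ET_\pi$ lies in $(-1/3,1)$, with gap $\Omega(\sigma/n)$ at $1$. They proposed a matrix AM–GM inequality as a way to remove the factor $n$.
* The best general bound I know is due to Li and Sun [5]: $\rho(A)\le1-\min\{\sigma,1/2\}$. Their estimate holds in each epoch and also covers nonquadratic functions. It gives the right order of complexity, but only half the conjectured exponent as $\sigma\to0$. It therefore does not show that RPCD is faster than RCD.
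* The Recht–Ré matrix AM–GM inequality is false in general [6]. It holds when $\|H_i\|=O(n^{-1/2})$ [7], and for products of $O(\sqrt n)$ of the $n$ factors [8], with suitable constants. Neither case covers a full product of projections.

### New results

**Theorem 1.** Let $0\preceq H_i\preceq I$ be arbitrary. Put $S=\sum_iH_i$ and $M=\mathbb E\,(I-H_{\pi(n)})\cdots(I-H_{\pi(1)})$. Then
$$-2(I+S)^{-1}\preceq M\preceq(I+S)^{-1}.$$

For scalars, the upper bound is Weierstrass's inequality $\prod(1-h_i)\le(1+\sum h_i)^{-1}$.

**Theorem 2.** For RPCD with any block sizes:

1. $\lambda_{\max}(\mathbb ET_\pi)\le1-\sigma$.
2. $\rho(A)\le\dfrac{1+\sigma}{1+3\sigma}$.
3. If $\sigma\le1/20$, then
$$\rho(A)<\frac{1-\sigma}{1+\sigma}+12\sigma^4-\frac{\sigma^2}{n}\le\Big(1-\frac\sigma n\Big)^{2n}.$$
4. For $d=n$ and $A_n=\sigma I+(1-\sigma)\mathbf 1\mathbf 1^T$, as $n\to\infty$,
$$\lambda_{\max}(\mathbb ET_\pi)\to1-\sigma,\qquad \liminf\rho(A_n)\ge\frac{1-\sigma}{1+\sigma}.$$

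Part 3 proves the conjecture for $\sigma\le1/20$. Thus **RPCD has a strictly better asymptotic mean-square rate than RCD on every quadratic with $\sigma\le1/20$**. I do not prove the exact conjecture for $\sigma>1/20$.

Part 4 uses the example of [3] to show sharpness. In particular, part 1 is the optimal dimension-free bound for every $\sigma$. It is also smaller than $(1-\sigma/n)^n$, the corresponding eigenvalue for RCD.

Let $\rho_*(\sigma)$ be the supremum of $\rho(A)$ over all dimensions and all $A$ with least eigenvalue $\sigma$. Parts 2–4 give
$$\frac1{2\sigma}+\frac12\le\frac1{1-\rho_*(\sigma)}\le\frac1{2\sigma}+\frac32\quad(0<\sigma<1),
\qquad \rho_*(\sigma)=\frac{1-\sigma}{1+\sigma}+O(\sigma^4).$$

### The method

Albar, Junge and Zhao [1], following Pisier [9], express a sum over distinct indices as a signed sum over partitions. They factor each term by attaching matrix units to the first, middle and last elements of each block. Estimating the partitions separately loses a factorial.

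We use matrix units to encode all coincidence patterns, with their signs, in one operator. This keeps the cancellations. The average product becomes a corner of an exponential, which we bound by an energy estimate. The auxiliary space is the toy Fock space of quantum probability [10].

## 2. Encoding distinct indices

Sections 2–4 use the setting of Theorem 1. Write $H_i=V_iV_i^T$, so that $\|V_i\|\le1$. A given ordering of $k$ distinct indices occurs in $\pi$ with probability $1/k!$. Hence
$$M=\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{i_1,\dots,i_k\text{ distinct}}H_{i_1}\cdots H_{i_k}.$$

On $\mathbb R^2$, with basis $e_0,e_1$, let
$$\xi=I+e_{10}-e_{01}-2e_{11}=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.$$
The four terms correspond to a singleton, the two ends of a block, and a middle element. We have $\xi_{00}=1$ and $\xi^2=0$.

Let $\xi_i$ act on the $i$th factor of $(\mathbb R^2)^{\otimes n}$, and put
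$$X=\sum_iH_i\otimes\xi_i,\qquad Jx=x\otimes e_0^{\otimes n}.$$
In $J^TX^kJ$, a word with distinct indices has coefficient $1$, and every other word vanishes. Thus $M=J^Te^{-X}J$.

A vector in the enlarged space is a family $\psi=(\psi_F)_{F\subseteq[n]}$. Write $\psi_k=(\psi_F)_{|F|=k}$. Let $\Pi_+$ and $\Pi_-$ project onto even and odd $k$, and put $\Gamma=\Pi_+-\Pi_-$. Then $\Gamma X^T=X\Gamma$ and $\Gamma J=J$. With $C=J^Te^{-X/2}$, this gives
$$M=C\Gamma C^T=C\Pi_+C^T-C\Pi_-C^T.\tag{1}$$

For pairs $(F,i)$ with $|F|=k$ and $i\notin F$, define
$$(\Lambda_k\psi_k)_{F,i}=V_i^T\psi_F,\qquad(D_{k+1}\psi_{k+1})_{F,i}=V_i^T\psi_{F\cup\{i\}}.$$
Directly from these definitions,
$$\Lambda_0^T\Lambda_0=S,\qquad\|D_k\|^2\le k.\tag{2}$$

Put
$$\gamma_k=\Lambda_k\psi_k-D_{k+1}\psi_{k+1},\qquad u_k=\Lambda_k^T\gamma_k,\qquad v_k=D_k^T\gamma_{k-1}.$$
Here $v_0=0$, and vectors with empty index sets are zero. Since $\xi(a,b)=(a-b,a-b)$, the equation $\psi'=-X\psi$ reads
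$$\psi_k'=-u_k-v_k.\tag{3}$$
Its solutions satisfy $\psi_0(1/2)=C\psi(0)$.

## 3. The energy estimate

Let $\psi(\tau)$ solve (3) for $0\le\tau\le1/2$. Set
$$y=\Lambda_0\psi_0,\qquad z=D_1\psi_1,\qquad a=\tau\gamma_0',$$
and
$$\mathcal R=\big(|\psi_1|^2-|z|^2\big)\Big|_{\tau=1/2}+\int_0^{1/2}\Big(|a|^2+\tfrac54\big(|\gamma_1|^2-\tfrac12|v_2|^2\big)\Big)d\tau.$$
By (2), $\mathcal R\ge0$.

**Lemma 3.** $\ |\psi_0(\tfrac12)|^2+|y(\tfrac12)|^2+\mathcal R\le|\psi(0)|^2+|\psi_1(0)|^2.$

**Proof.** We use the scalar weights
$$t=\tau+\tfrac12,\qquad q=\frac{1-t}t,\qquad\ell=\frac1{t(1-t)},\qquad\kappa=\frac{2(1-t)}{1+2t},$$
$$g_2=\tfrac13\tau q,\qquad g_k=\tfrac23\tau q^{k-1}\quad(k\ge3).$$
For $0<\tau<1/2$ they satisfy
$$1+q=\frac1t,\quad q'=-\frac1{t^2}=-\ell q,\quad\frac{(1+q)^2}q=\ell,\quad\kappa'=-\tfrac23(1+\kappa)^2,\quad\kappa\le\tfrac23q.$$

Put $\omega=\tau\psi_1'-\psi_1$. We show that $L=L_1+L_2+L_3+L_4$ is nonincreasing, where
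$$L_1=\sum_{k\ge1}q^{k-1}|\psi_k|^2,\qquad L_2=|\psi_0|^2+2\tau(|y|^2-|z|^2)+2\tau^2|\psi_0'|^2,$$
$$L_3=2\kappa|\omega|^2,\qquad L_4=\sum_{k\ge2}g_k|\gamma_k|^2.$$

*Step 1: the derivative of $L_1$.* Put $p_k=\psi_k/t$. Using (3) and $\Lambda_k\psi_k=\gamma_k+D_{k+1}\psi_{k+1}$, we get
$$L_1'=-2\langle z,\gamma_0\rangle-2\sum_{k\ge1}q^{k-1}\delta_k,\tag{4}$$
where
$$\delta_k=|\gamma_k|^2+\langle\gamma_k,D_{k+1}p_{k+1}\rangle+\tfrac k2|p_{k+1}|^2.$$
Minimizing over $p_{k+1}$ and using (2) gives
$$2\delta_k\ge\frac{k-1}k|\gamma_k|^2.\tag{5}$$

For $k=1$, put $\chi=\gamma_1+\frac12D_2p_2$ and $\nu=v_2+p_2$. Completing the square in two ways gives
$$\delta_1=|\chi|^2+\big(\tfrac12|p_2|^2-\tfrac14|D_2p_2|^2\big)=\tfrac12|\nu|^2+\big(|\gamma_1|^2-\tfrac12|v_2|^2\big).\tag{6}$$
Both brackets are nonnegative by (2).

*Step 2: the derivative of $L_2$.* We have $\gamma_0=y-z$ and $\psi_0'=-\Lambda_0^T\gamma_0$. Therefore
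$$(|\psi_0|^2)'=-2\langle y,\gamma_0\rangle,\qquad|\psi_0'|^2=-\langle y',\gamma_0\rangle,\qquad(|\psi_0'|^2)'=-2\langle y',\gamma_0'\rangle.$$
Substituting, and using $D_1\omega=\tau z'-z$, we find
$$\begin{aligned}L_2'&=2\langle z,\gamma_0\rangle+4\tau\langle z,\gamma_0'\rangle-4\tau^2\langle\gamma_0'+z',\gamma_0'\rangle\\&=2\langle z,\gamma_0\rangle-4|a|^2-4\langle a,D_1\omega\rangle.\end{aligned}\tag{7}$$

*Step 3: the derivative of $L_3$.* Put $b=\tau\gamma_1'$ and $\zeta=u_2+\nu$, so that $\psi_2'=p_2-\zeta$. Then
$$\omega'=\tau\psi_1''=-\Lambda_1^Tb-D_1^Ta,$$
$$\Lambda_1\omega=b+\tau D_2\psi_2'-\gamma_1-tD_2p_2=b-(\chi+\tau D_2\zeta).$$
Since $-4\langle b,b-e\rangle\le|e|^2$ for every vector $e$,
$$L_3'\le-\tfrac43(1+\kappa)^2|\omega|^2-4\kappa\langle a,D_1\omega\rangle+\kappa|\chi+\tau D_2\zeta|^2.$$
Add (7), and use $\|D_1\|\le1$ and $4(1+\kappa)|a||\omega|\le3|a|^2+\frac43(1+\kappa)^2|\omega|^2$. This yields
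$$L_2'+L_3'\le2\langle z,\gamma_0\rangle-|a|^2+\tfrac23q|\chi+\tau D_2\zeta|^2.\tag{8}$$

*Step 4: the derivative of $L_4$.* We have
$$\langle\gamma_k,\gamma_k'\rangle=\langle u_k,\psi_k'\rangle-\langle v_{k+1},\psi_{k+1}'\rangle.$$
For $k\ge2$, substitute $u_{k+1}=-\psi_{k+1}'-v_{k+1}$. The terms of $L_4'$ containing $\psi_{k+1}'$ then sum to
$$-2g_{k+1}|\psi_{k+1}'|^2-2(g_k+g_{k+1})\langle v_{k+1},\psi_{k+1}'\rangle\le\frac{(g_k+g_{k+1})^2}{2g_{k+1}}|v_{k+1}|^2.$$
By (2), it follows that
$$L_4'\le2g_2\langle u_2,\psi_2'\rangle+\sum_{k\ge2}c_k|\gamma_k|^2,\qquad c_k=g_k'+(k+1)\frac{(g_k+g_{k+1})^2}{2g_{k+1}}.\tag{9}$$

For $k\ge3$,
$$c_k=\tfrac23q^{k-1}+\tfrac{3-k}2\ell g_k\le\tfrac23q^{k-1}.$$
Thus $c_k|\gamma_k|^2\le2q^{k-1}\delta_k$ by (5), and (4) absorbs these terms.

For $k=2$, we have $g_3=2qg_2$, so
$$c_2=\tfrac13q+g_2\ell\big(\tfrac34(2-t)^2-1\big).$$
Also,
$$\langle u_2,\psi_2'\rangle=-\langle\zeta-\nu,\zeta\rangle+|\gamma_2|^2/t+\langle\gamma_2,D_3p_3\rangle.$$
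We keep $-2g_2\langle\zeta-\nu,\zeta\rangle$ for Step 5. Put
$$h=\tau/3,\qquad W=\ell\big(\tfrac34(2-t)^2-1\big)+2/t.$$
The other $k=2$ terms in (4) and (9) total
$$q\Big[(hW-\tfrac53)|\gamma_2|^2-2(1-h)\langle\gamma_2,D_3p_3\rangle-2|p_3|^2\Big]\le q\Big[hW-\tfrac53+\tfrac32(1-h)^2\Big]|\gamma_2|^2.$$

To bound the last bracket, write $r=1-t\le1/2$. Then
$$trW=-\tfrac14+\tfrac72r+\tfrac34r^2\le\tfrac{27}8r.$$
Since $h\le1/6$, we also have $\frac32(1-h)^2\le\frac32-\frac{11}4h$. The bracket is therefore at most
$$-\frac16+\frac\tau3\Big(\frac{27}{8t}-\frac{11}4\Big)=-\frac{11\tau^2-6\tau+1}{12t}<0,$$
because the numerator has negative discriminant.

*Step 5: the remaining terms.* We have shown that
$$L'\le-|a|^2-2\delta_1+\tfrac23q|\chi+\tau D_2\zeta|^2-\tfrac23\tau q\langle\zeta-\nu,\zeta\rangle.$$
Put $x=\sqrt{\delta_1}$ and $w=\sqrt2|\zeta|$. By (6), $|\chi|\le x$ and $|\nu|\le\sqrt2x$. Hence
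$$\begin{aligned}L'+|a|^2&\le-2x^2+\tfrac23q(x+\tau w)^2-\tfrac13\tau q(w^2-2xw)\\&=(-2+\tfrac23q)x^2+\tau q\big(2xw-\tfrac23(1-t)w^2\big)\\&\le\Big(-2+\frac{2q}3+\frac{3\tau}{2t}\Big)x^2=\Big(-2+\frac{2+5\tau}{3+6\tau}\Big)x^2\le-\tfrac54\delta_1.\end{aligned}$$

The function $L$ is smooth on $[0,1/2]$, with endpoint values
$$L(0)=|\psi(0)|^2+|\psi_1(0)|^2,$$
$$L(\tfrac12)=\big(|\psi_0|^2+|y|^2+|\psi_1|^2-|z|^2+\tfrac12|\psi_0'|^2\big)\Big|_{\tau=1/2}.$$
Integrate the bound on $L'$, and use $\delta_1\ge|\gamma_1|^2-\frac12|v_2|^2$ from (6). ∎

## 4. Proof of Theorem 1 and a refinement

Lemma 3 and (2) give
$$|(I+S)^{1/2}C\psi|^2\le|\psi|^2+|\psi_1|^2$$
for every vector $\psi$. Thus $(I+S)^{1/2}C\Pi_+$ has norm at most $1$, and $(I+S)^{1/2}C\Pi_-$ has norm at most $\sqrt2$. Equivalently,
$$0\preceq C\Pi_+C^T\preceq(I+S)^{-1},\qquad0\preceq C\Pi_-C^T\preceq2(I+S)^{-1}.$$
Now (1) proves Theorem 1. ∎

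The remainder $\mathcal R$ supplies the correction needed for finite $n$.

**Proposition 4.** Suppose $V_i^TV_i=(1-\varepsilon)I$ for all $i$, where $0<\varepsilon\le1/20$. Then
$$M\preceq\Big(I+\big(1+\tfrac{5\varepsilon}{8n}\big)S\Big)^{-1}.$$

**Proof.** Put $c=1-\varepsilon$. Now $D_1D_1^T=cI$, $\|D_2\|^2\le2c$ and $\|\Lambda_1\|^2\le c(n-1)$. With all integrals taken over $[0,1/2]$,
$$\mathcal R\ge\varepsilon|\psi_1(\tfrac12)|^2+\tfrac54\varepsilon\int|\gamma_1|^2+\int|a|^2.$$

Suppose $\psi_1(0)=0$. Integrating (3) for $k=1$ and applying $D_1$ gives
$$c\int\gamma_0=-z(\tfrac12)-D_1\Lambda_1^T\int\gamma_1.$$
Integration by parts gives $\gamma_0(\frac12)=2\int\gamma_0+2\int a$. Since $y=\gamma_0+z$,
$$y(\tfrac12)=\Big(1-\frac2c\Big)z(\tfrac12)-\frac2cD_1\Lambda_1^T\int\gamma_1+2\int a.$$
Therefore
$$|y(\tfrac12)|\le\frac{1+\varepsilon}{\sqrt c}|\psi_1(\tfrac12)|+\Big(2(n-1)\int|\gamma_1|^2\Big)^{1/2}+\Big(2\int|a|^2\Big)^{1/2}.$$
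By Cauchy–Schwarz,
$$|y(\tfrac12)|^2\le\frac{\mathcal R}\varepsilon\Big(\frac{(1+\varepsilon)^2}{1-\varepsilon}+\frac85(n-1)+2\varepsilon\Big)\le\frac{8n}{5\varepsilon}\mathcal R.$$
Lemma 3 now shows that $(I+(1+\frac{5\varepsilon}{8n})S)^{1/2}C\Pi_+$ is a contraction. Apply (1). ∎

## 5. Proof of Theorem 2

We return to coordinate descent, and write $M=\mathbb ET_\pi$ and $\rho=\rho(A)$.

### 5.1 The mean iterate

Let $B_\pi$ have identity diagonal blocks, block $(i,j)$ equal to $A_{ij}$ when $j$ precedes $i$ in $\pi$, and zeros elsewhere. Then $B_\pi+B_\pi^T=I+A$. Reversing $\pi$ transposes $B_\pi$, so $Q=\mathbb EB_\pi^{-1}$ is symmetric.

Let $V=[V_1,\dots,V_n]$ be any matrix such that $V^TV$ has the same off-diagonal blocks as $A$. The standard Gauss–Seidel formula is
$$(I-V_{\pi(n)}V_{\pi(n)}^T)\cdots(I-V_{\pi(1)}V_{\pi(1)}^T)=I-VB_\pi^{-1}V^T.\tag{10}$$
Indeed, starting from a vector $y$, step $i$ subtracts $V_ir_i$, where $r_i=V_i^Ty-\sum_{j\text{ before }i}A_{ij}r_j$.

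Take $V=(A-\varepsilon I)^{1/2}$ with $0<\varepsilon<\sigma$. Then
$$I-VQV\preceq(I+(1+\eta)V^2)^{-1}.$$
This holds with $\eta=0$ by Theorem 1. If $\sigma\le1/20$, it also holds with $\eta=5\varepsilon/(8n)$ by Proposition 4. Since $V$ is invertible, we obtain $Q\succeq(V^2+(1+\eta)^{-1}I)^{-1}$.

Let $\varepsilon\uparrow\sigma$, and use (10) with $V=A^{1/2}$. We get
$$I-M\succeq A(A+\beta I)^{-1},\qquad\beta=\frac1{1+\eta}-\sigma.\tag{11}$$
Here $\eta=0$ is always allowed, and $\eta=5\sigma/(8n)$ is allowed if $\sigma\le1/20$. Taking $\eta=0$ gives $I-M\succeq\sigma I$, which proves part 1.

### 5.2 The second moment

The map $\Phi$ preserves positive semidefinite matrices. Splitting $Y$ into its positive and negative parts gives $|\langle Y,\Phi Y\rangle|\le\langle|Y|,\Phi|Y|\rangle$. Thus $\rho$ is the largest eigenvalue of $\Phi$.

The maps $\mathcal H_i(Y)=Y-(I-H_i)Y(I-H_i)$ are orthogonal projections on symmetric matrices. Moreover, $\Phi$ is the average product of the maps $I-\mathcal H_i$. With $\mathcal S=\sum_i\mathcal H_i$, Theorem 1 gives
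$$-2(I+\mathcal S)^{-1}\preceq\Phi\preceq(I+\mathcal S)^{-1}.\tag{12}$$

Let $Y$ be symmetric with $\operatorname{tr}Y^2=1$. Define a probability measure $\mu$ on the spectrum of $A$ by $\int g\,d\mu=\operatorname{tr}(Y^2g(A))$. In an eigenbasis of $A$, with eigenvalues $s_j$,
$$\int gh\,d\mu-\operatorname{tr}\big(Yg(A)Yh(A)\big)=\tfrac12\sum_{j,k}Y_{jk}^2\big(g(s_j)-g(s_k)\big)\big(h(s_j)-h(s_k)\big).\tag{13}$$

For $0<\theta<1$, let $h_\theta(s)=s/(1-\theta+\theta s)$, an increasing function. The block columns of $A^{1/2}$ satisfy $V_i^TV_i=V_i^TA^{-1}V_i=I$. Hence $V_i^Th_\theta(A)^{-1}V_i=I$, and so $H_i\preceq h_\theta(A)$. Using $YH_iY\succeq0$ and then (13),
$$\begin{aligned}\langle Y,\mathcal SY\rangle&=2\operatorname{tr}(YAY)-\sum_i\operatorname{tr}(YH_iYH_i)\\&\ge2\operatorname{tr}(YAY)-\operatorname{tr}\big(YAYh_\theta(A)\big)\ge\int\big(2s-sh_\theta(s)\big)\,d\mu.\end{aligned}\tag{14}$$

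For $\theta=1/2$, the integrand is $2s/(1+s)\ge2\sigma/(1+\sigma)$. Consequently,
$$(I+\mathcal S)^{-1}\preceq\frac{1+\sigma}{1+3\sigma}I.\tag{15}$$
Together with (12), this proves part 2.

### 5.3 The conjectured rate

Assume $\sigma\le1/20$, and take $\eta=5\sigma/(8n)$ in (11). Choose $Y$ with $\Phi Y=\rho Y$ and $\operatorname{tr}Y^2=1$. Put
$$\alpha(s)=\frac{2s}{(1+s)(\beta+s)},\qquad\text{so that}\qquad\alpha(\sigma)=\frac{2\sigma(1+\eta)}{1+\sigma}.$$
We will prove
$$\rho\le1-\alpha(\sigma)+12\sigma^4.\tag{16}$$

Let $r=1-2\sigma+1.3\sigma^2$. Since $\eta\le5\sigma/16$,
$$1-\alpha(\sigma)=1-2\sigma+\frac{2\sigma(\sigma-\eta)}{1+\sigma}\ge r.$$
We may therefore assume $\rho\ge r$.

*Step 1: bounding $\rho$ through $M$.* Apply (10) with $V=(I+A)^{1/2}$. Now $V_i^TV_i=2I$, so each factor is a reflection and the product $U_\pi$ is orthogonal. With $G=(I+A)^{-1}$ and $K=(I-G)^{1/2}$,
$$T_\pi=I-K(I-U_\pi)K=G+KU_\pi K.$$

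Put $Z=KYK$. Cauchy–Schwarz gives $\operatorname{tr}(ZU_\pi ZU_\pi^T)\le\operatorname{tr}Z^2$. Therefore
$$\begin{aligned}\rho=\mathbb E\operatorname{tr}(YT_\pi YT_\pi^T)&\le\operatorname{tr}(YGYG)+2\operatorname{tr}\big(YGY(M-G)\big)+\operatorname{tr}\big(Y(I-G)Y(I-G)\big)\\&=1-2\operatorname{tr}\big(YGY(I-M)\big).\end{aligned}$$
Since $YGY\succeq0$, we may insert (11). The function $1/(1+s)$ decreases and $s/(\beta+s)$ increases, so (13) gives
$$1-\rho\ge\int\alpha\,d\mu.\tag{17}$$

*Step 2: $\mu$ is concentrated near $\sigma$.* By (12), the operator $N=(I+\mathcal S)^{1/2}\Phi(I+\mathcal S)^{1/2}$ has spectrum in $[-2,1]$. Hence $N^2+N\preceq2I$, that is,
$$\Phi(I+\mathcal S)\Phi+\Phi\preceq2(I+\mathcal S)^{-1}.$$
Evaluate this at $Y$, and use $\rho\ge r$ and (15):
$$r^2\big(1+\langle Y,\mathcal SY\rangle\big)+r\le2-4\sigma+\frac{12\sigma^2}{1+3\sigma}.$$

On the other hand, expanding gives
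$$r^2(1+2\sigma+13\sigma^2)+r\ge2-4\sigma+12.9\sigma^2-44\sigma^3,$$
and $(12.9-44\sigma)(1+3\sigma)\ge12$ for $\sigma\le1/20$. It follows that
$$\langle Y,\mathcal SY\rangle\le2\sigma+13\sigma^2.$$

Now take $\theta=4/5$ in (14). The integrand is $2s-5s^2/(1+4s)$. Its value at $\sigma$ is at least $2\sigma-5\sigma^2$, and its derivative is at least $3/4$. Therefore
$$\int(s-\sigma)\,d\mu\le24\sigma^2.\tag{18}$$

*Step 3: $\alpha$ can fall only slowly.* For $s\ge\sigma$,
$$\alpha(\sigma)-\alpha(s)=\frac{2(1+\eta)}{1+\sigma}\,(s-\sigma)\,\frac{\sigma s-\beta}{(\beta+s)(1+s)}.$$
Since $0<\beta\le1$, the last fraction is at most
$$\max_{x>0}\frac{\sigma x-\beta(1+\sigma)}{x^2}=\frac{\sigma^2}{4\beta(1+\sigma)}.$$
Also $\beta\ge1-\eta-\sigma\ge1-\frac43\sigma$, so
$$\beta(1+\sigma)^2\ge(1-\tfrac43\sigma)(1+2\sigma)\ge1+\tfrac13\sigma\ge1+\eta.$$
Thus $\alpha(s)\ge\alpha(\sigma)-\frac12\sigma^2(s-\sigma)$. Together with (17) and (18), this proves (16).

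*Step 4: comparison with RCD.* By (16),
$$\rho\le\frac{1-\sigma}{1+\sigma}+12\sigma^4-\frac{5\sigma^2}{4n(1+\sigma)}<\frac{1-\sigma}{1+\sigma}+12\sigma^4-\frac{\sigma^2}n.$$
Since $\log\frac{1+\sigma}{1-\sigma}\ge2\sigma+\frac23\sigma^3$ and $\frac23\cdot\frac{19}{21}>\frac{12}{20}$,
$$e^{-2\sigma}\ge\frac{1-\sigma}{1+\sigma}\big(1+\tfrac23\sigma^3\big)\ge\frac{1-\sigma}{1+\sigma}+12\sigma^4.$$
Finally, use $-\log(1-x)\le x+\frac{x^2}{2(1-x)}$ and $e^{-2\sigma}\le1-\sigma/n$:
$$\Big(1-\frac\sigma n\Big)^{2n}\ge e^{-2\sigma}\Big(1-\frac{\sigma^2}{n-\sigma}\Big)\ge e^{-2\sigma}-\frac{\sigma^2}n.$$
This proves part 3.

### 5.4 Sharpness

Let $A=A_n$. In the order $\pi$, the matrix $B_\pi^{-1}$ is lower triangular Toeplitz. Its diagonal entries are $1$, and its $j$th subdiagonal entries are $-(1-\sigma)\sigma^{j-1}$.

Thus $Q$ has unit diagonal and equal off-diagonal entries of size $O(1/n)$. On $\mathbf 1^\perp$, the matrix $M=I-A^{1/2}QA^{1/2}$ acts as the scalar $1-\sigma+O(1/n)$. With part 1, this gives $\lambda_{\max}(M)\to1-\sigma$.

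From $B_\pi+B_\pi^T=I+A$ we obtain
$$I-T_\pi^TT_\pi=A^{1/2}B_\pi^{-T}B_\pi^{-1}A^{1/2},\qquad\operatorname{tr}(B_\pi^{-1}AB_\pi^{-T})=2n-\|B_\pi^{-1}\|_F^2.$$
Therefore
$$\rho(A_n)\ge\frac{\langle I,\Phi I\rangle}n=\frac{\|B_\pi^{-1}\|_F^2}n-1\longrightarrow\frac{(1-\sigma)^2}{1-\sigma^2}=\frac{1-\sigma}{1+\sigma}.$$
This proves part 4 and completes the proof of Theorem 2. ∎

## 6. A consequence for Gibbs sampling

**Corollary 5.** Suppose the random-scan Gibbs sampler on a finite space with $n$ sites has spectral gap $\gamma>0$. A sweep in a fresh uniformly random order is a reversible Markov chain, and its gap $\gamma_{\rm perm}=1-\lambda_2$ satisfies
$$\frac1{\gamma_{\rm perm}}\le\frac1{n\gamma}+1.$$

**Proof.** The site updates $P_i$ are orthogonal projections in $L^2$ of the target measure. On mean-zero functions, $\sum_i(I-P_i)\succeq n\gamma I$. Theorem 1 gives $\lambda_2\le(1+n\gamma)^{-1}$. ∎

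So random permutations cost at most one extra sweep in relaxation time. By contrast, the sharp general guarantee for a fixed order is a gap of order $\gamma/n$ per sweep [11].

## References

1. W. Albar, M. Junge, M. Zhao, *Noncommutative versions of the arithmetic-geometric mean inequality*, arXiv preprint, March 2017.
2. D. Kim, J. Lee, C. Yun, *Provable benefit of random permutations over uniform sampling in stochastic coordinate descent*, ICML 2025; arXiv:2505.23152.
3. C.-P. Lee, S. J. Wright, *Random permutations fix a worst case for cyclic coordinate descent*, IMA J. Numer. Anal. (2019); arXiv:1607.08320.
4. R. Sun, Z.-Q. Luo, Y. Ye, *On the efficiency of random permutation for ADMM and coordinate descent*, Math. Oper. Res. (2020); arXiv:1503.06387.
5. X. Li, R. Sun, *Tight complexity of randomly permuted coordinate descent*, arXiv:2612.09654.
6. Z. Lai, L.-H. Lim, *Recht–Ré noncommutative arithmetic-geometric mean conjecture is false*, ICML 2020; C. De Sa, *Random reshuffling is not always better*, NeurIPS 2020.
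7. X. Liu, *Why and when does random reshuffling beat SGD?*, arXiv:2612.12053.
8. Y. Zhong, *When the noncommutative AM-GM inequality holds*, arXiv:2610.04874.
9. G. Pisier, *An inequality for $p$-orthogonal sums in non-commutative $L_p$*, Illinois J. Math. 44 (2000), 901–923.
10. P.-A. Meyer, *Quantum Probability for Probabilists*, Lecture Notes in Mathematics 1538, Springer.
11. J. Gaitonde, E. Mossel, *Comparison theorems for the mixing times of systematic and random scan dynamics*, arXiv:2410.11136.
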